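# Large-N expansions for particles coupled to a common reservoir: all times, optimal remainder order, and the sharp radius of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkli and Rafiyi expanded the dynamics of $N$ particles coupled to a reservoir with strength $\lambda/\sqrt N$. Their coefficients depend on $N$, all odd moments of the coupling must vanish, and for a Bose field the result is limited to short times. We prove an expansion whose coefficients depend on $N$ only through the empirical distribution of the particle data. The remainder after $K$ terms is at most $M(\Lambda\sqrt{K/N})^K$, so optimal truncation is exponentially accurate. For Bose fields this holds at all times and, after a mean-field shift, without any moment condition. For bounded couplings the series converges to the exact dynamics when $N>(4|\lambda|\|G\|\|B\|t/\pi)^2$. Both the order $\sqrt K$ and the constant $4/\pi$ are optimal.

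## 1. Introduction and results

### 1.1 The model

Following [MR], consider
$$H_N=\sum_{j=1}^Nh_j+H_R+\frac{\lambda}{\sqrt N}\sum_{j=1}^NG_j\otimes B_j$$
in a product state $\mu_1\otimes\dots\otimes\mu_N\otimes\mu_R$. The particles may be distinct and the states mixed. After purification, $\mu_j$ and $\mu_R$ are given by unit vectors $\Omega_j\in\mathcal K_j$ and $\xi\in\mathcal R$. Let $\Psi$ be their tensor product.

Fix $t>0$ and $1\le n<N$, and put $\epsilon=N^{-1/2}$. We work in the interaction picture, where the propagator $U(s,s')$ is generated by
$$V(s)=\lambda\epsilon\sum_jG_j(s)\otimes B_j(s),\qquad 0\le s\le t.$$
We allow any strongly continuous self-adjoint families with $\|G_j(s)\|\le g$. The quantity of interest is
$$E_N=\langle U(t,0)\Psi,\,(A_S\otimes A_R)\,U(t,0)\Psi\rangle .$$
Here $A_S$ acts on the first $n$ particles, $\|A_S\|\le1$, and $A_R$ acts on the reservoir. Their free evolution up to time $t$ is absorbed in the notation. We set
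$$\tau=2|\lambda|gt$$
and exclude the trivial case $\tau=0$.

### 1.2 Previously known results

- Merkli and Rafiyi [MR, Theorems 1.1–1.3] assume that **all odd moments** $\mu_j(G_j(s_1)\cdots G_j(s_{2k+1}))$ vanish. They also assume condition (S) below and a further growth condition. They prove
$$E_N=\langle\Psi,A_S\otimes A_R\Psi\rangle+\sum_{\nu\ge0}\big(N^{-\nu}X_{\nu,N}+N^{-\nu-1/2}Y_{\nu,N}\big),\tag{1}$$
with coefficients bounded uniformly in $N$. For identical particles the coefficients are shown to converge, without a rate. Thus for a general observable only $\lim E_N$ is determined. For a Bose field, $|\lambda|t$ must be small.
- Fantechi and Merkli [FM] identify the limit at all times for finite-dimensional systems with identical, stationary, centred particles: the particles act as a free Bose field. Their theorem concerns the limit only. For central spin and Dicke models, limits were obtained in [C, HL, CL].
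- Falconi, Leopold, Mitrouskas and Petrat [FLMP] treat a condensate of identical bosons in the regularized Nelson model. They obtain norm approximations of each fixed order $K$, with error $C_Ke^{C_Kt}N^{-K/2}$ and unspecified $C_K$. Their coupling has a different form, so neither their result nor ours contains the other.
- For closed Bose systems with bounded pair potentials, Ginibre and Velo [GV] proved Borel summability of the expansion around the classical field limit.

### 1.3 Hypotheses

**(C) Centring.** $\mu_j(G_j(s))=0$ for all $j$ and $s$.

For the reservoir we assume one of two conditions.

**(S)** This is condition (A1) of [MR]. Let $\beta_r<\infty$ be the supremum of $|\mu_R(B_{j_1}(s_1)\cdots A_R\cdots B_{j_r}(s_r))|$ over all indices, times and positions of $A_R$. We require
$$\sqrt{2e}\;\tau\,\limsup_{r\to\infty}\beta_r^{1/r}/\sqrt r<1 .$$
As in [MR], in this case $E_N$ is taken to be represented by its Dyson series.

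**(B)** There is a self-adjoint operator $\mathcal N_R$ on $\mathcal R$ with spectrum in $\mathbb N_0$. On $\bigcap_qD(\mathcal N_R^q)$, each $B_j(s)$ is symmetric, is strongly continuous in $s$, and changes $\mathcal N_R$ by at most one. For some $b,c_0>0$, some $d\in\mathbb N_0$ and all integers $p\ge1$,
$$\|B_j(s)\psi\|\le b\|(\mathcal N_R+1)^{1/2}\psi\|,\qquad \|A_R\psi\|\le c_0\|(\mathcal N_R+1)^{d/2}\psi\|,$$
$$\|(\mathcal N_R+p)^{p/2}\xi\|\le(c_0\sqrt p)^p .$$

Condition (B) involves **no smallness**. The last bound holds for some $c_0$ whenever $\xi\in D(e^{\delta\mathcal N_R})$ with $\delta>0$. So (B) covers Bose fields in vacuum, coherent and finite-particle states. Through the Araki–Woods representation it also covers the gauge-invariant quasi-free states of [MR], including thermal states. The observable may be bounded, a polynomial in the fields, or $\mathcal N_R$.

The data may depend on $N$, provided the constants in the hypotheses do not.

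### 1.4 New results

Formula (8) below defines coefficients $a_k$. They depend on the particles only through the first $n$ of them and the empirical distribution of the triples $(\mu_j,G_j(\cdot),B_j(\cdot))$. **For identical particles they are independent of $N$.**

**Theorem 1.** Assume (C), and either (S) or (B). There are constants $M,\Lambda$, independent of $N$, $K$ and $A_S$, such that for all $N\ge\Lambda^2$ and $K\ge1$,
$$\Big|E_N-\sum_{k<K}a_kN^{-k/2}\Big|\le M\Big(\Lambda\sqrt{K/N}\Big)^K,\qquad |a_K|\le M(\Lambda\sqrt K)^K.\tag{2}$$
Under (B) this holds for every $\lambda$ and $t$, and $M,\Lambda\le Ce^{Cb\tau}$ with $C=C(n,d,c_0)$.

For $N\ge(e\Lambda)^2$, the choice $K=\lfloor N/(e\Lambda)^2\rfloor$ gives an error at most $Me^{-K}$, which is exponentially small in $N$. Under (B), this error stays below $e^{-\sqrt N}$ for $b\tau\le c\log N$, with $c>0$ small and $N$ large. We also show that (1) itself holds at all times under (B); see Corollary 7.

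**Theorem 2.** Assume (C). Let $A_R$ be bounded, and let the $B_j(s)$ be self-adjoint and strongly continuous with $\|B_j(s)\|\le b$. Put
$$z_*=\frac{\pi}{4|\lambda|gbt}.$$
For every $\theta\in(0,1)$ we have $|a_k|\le C\|A_R\|(\theta z_*)^{-k}$, where $C=C(\theta,n,z_*)$. Moreover,
$$E_N=\sum_{k=0}^\infty a_kN^{-k/2}\qquad\text{whenever }N>z_*^{-2}.$$

For Bose fields, (C) can be removed as well. Write $\varphi(f)=(a(f)+a^*(f))/\sqrt2$ on a Fock space $\mathcal F(\mathfrak h)$.

**Theorem 3.** Assume (B), with $\mathcal N_R$ the number operator and $B_j(s)=\varphi(f_j(s))$ for continuous $f_j$. Make no assumption on the moments of $G_j$. The mean-field equations
$$\alpha(s)=-\frac\lambda N\sum_j\int_0^s\bar g_j(s')f_j(s')\,ds',\qquad \bar g_j=\mu_j(U_j^*G_jU_j),$$
$$iU_j'=\lambda\,\mathrm{Im}\langle\alpha,f_j\rangle\,G_jU_j,\qquad U_j(0)=1,$$
have a unique solution. Put $\mathcal W=e^{i\sqrt N\varphi(\alpha(t))}$. Then Theorem 1 holds, with $2g$ in place of $g$, for the expectation of $A_S\otimes\mathcal WA_R\mathcal W^*$. The coefficients are those of the centred couplings $U_j^*G_jU_j-\bar g_j$, with $A_S$ conjugated by $\bigotimes_{j\le n}U_j(t)$.

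Taking $A_R=1$ covers all bounded $n$-particle observables. For a general reservoir (C) cannot be dropped: $G_j=1$, $B_j=\sigma_z$ and $A_R=\sigma_x$ can give $E_N=\cos(2\lambda t\sqrt N)$.

**Theorem 4 (optimality).** Each of the following occurs for identical spins whose odd moments all vanish.

1. For a Bose reservoir, $\limsup_k|a_k|^{1/k}/\sqrt k>0$, even at arbitrarily short times. The series then diverges for every $N$, and $\sqrt K$ in (2) cannot be replaced by $o(\sqrt K)$.
2. For a bounded coupling, $\sum a_kz^k$ has radius of convergence exactly $z_*$.
3. For a Dicke model, $E_N/a_0\to0$ at $t=\log N$. So the logarithmic time scale cannot be improved in general.

The results also hold for finite sums $\sum_cG_{jc}\otimes B_{jc}$, with $\|G_{jc}(s)\|\le g_c$ and $g=\sum_cg_c$. One attaches the label $c$ to the variable $\phi$ below and sums each estimate over $c$. In particular, Theorem 2 turns the limit theorem of [FM] into a convergent expansion.

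**Methods and credit.** We use influence functionals [FV], whose cumulant scaling is known at a formal level [Ma]. Particles are replaced one at a time by Gaussian fields, as in Lindeberg's proof of the central limit theorem [L] and Bergström's treatment of Edgeworth expansions. Gronwall estimates for an excitation number are a standard mean-field tool [RS, FLMP]. Theorem 2 uses a Dyson–Maleev type representation and a time-dependent analytic norm, as in Cauchy–Kovalevskaya arguments. The sharp constant comes from the factorization (15).

Throughout, $x!$ denotes $\int_0^\infty w^xe^{-w}dw$.

## 2. Influence series

Extend all operators to $u\in[0,2t]$ by $O(2t-u)=O(u)$. Put $\ell(u)=-i\lambda$ for $u<t$ and $\ell(u)=i\lambda$ for $u>t$. The symbol $\mathcal T$ orders operators with larger $u$ to the left. The observables $A_S,A_R$ are placed at $u=t$.

Let $\mathbb X=\{1,\dots,N\}\times[0,2t]$, with counting measure times Lebesgue measure. A *series* is a formal sum $P=\sum_{r\ge0}P^{(r)}$, where
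$$P^{(r)}(\phi)=\int_{\mathbb X^r}p_r(\mathsf x_1,\dots,\mathsf x_r)\,\phi(\mathsf x_1)\cdots\phi(\mathsf x_r)\,d\mathsf x$$
and $p_r$ is symmetric and integrable. Put
$$\|P^{(r)}\|=\|p_r\|_{L^1},\qquad |P|_\rho=\sum_r\rho^r\|P^{(r)}\|,\qquad P[z]=\sum_rz^rP^{(r)}.$$
Then $|PP'|_\rho\le|P|_\rho|P'|_\rho$. Writing $B(j,u)=B_j(u)$, define
$$\langle P\rangle=\sum_r\int p_r(\mathsf x)\,\mu_R\big(\mathcal T[A_RB(\mathsf x_1)\cdots B(\mathsf x_r)]\big)\,d\mathsf x.\tag{3}$$

The influence series are
$$Z_j=\mu_j\Big(\mathcal T\exp\int_0^{2t}\ell(u)G_j(u)\phi(j,u)\,du\Big),$$
$$Z_A=(\mu_1\otimes\dots\otimes\mu_n)\Big(\mathcal T\Big[A_S\exp\sum_{j\le n}\int_0^{2t}\ell(u)G_j(u)\phi(j,u)\,du\Big]\Big).$$
Operators of different particles commute and the state is a product. The Dyson series for $E_N$ therefore reads
$$E_N=\Big\langle Z_A[\epsilon]\prod_{j>n}Z_j[\epsilon]\Big\rangle.\tag{4}$$

We have $\|Z_j^{(r)}\|\le\tau^r/r!$ and $\|Z_A^{(r)}\|\le(n\tau)^r/r!$. By (C), $Z_j^{(1)}=0$. Define
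$$C_j=\log Z_j,\qquad \bar C=\frac1N\sum_jC_j,\qquad \Gamma_j=\exp\big(C_j^{(2)}/N\big).$$
The series $C_j$ starts with $C_j^{(2)}=Z_j^{(2)}$. The number $\tau^{-r}\|C_j^{(r)}\|$ is at most the $r$-th Taylor coefficient of $-\log(2+x-e^x)=x^2/2+\cdots$. Since $-\log(3-e)<3/2$,
$$\|C_j^{(2)}\|\le\tau^2/2,\qquad \sum_{r\ge3}\tau^{-r}\|C_j^{(r)}\|\le1.\tag{5}$$
Since $e^y-y\le e^{y^2}$ for $y\ge0$, we also have
$$|Z_j[\epsilon]|_\rho\le e^{\tau^2\rho^2/N},\qquad |\Gamma_j|_\rho\le e^{\tau^2\rho^2/(2N)}.\tag{6}$$

## 3. Hybrid systems

For disjoint $I,J\subset\{1,\dots,N\}$, we keep the particles in $I$, replace those in $J$ by Gaussian fields, and remove the others.

**Proposition 5.** Under the hypotheses of Theorem 1 there are linear functionals $\langle\cdot\rangle_{I,J}$, defined degree by degree, with the following properties. The constants $M,\kappa,N_0$ are independent of $N,I,J$.

(a) For every series $P$,
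$$\sum_r|\langle P^{(r)}\rangle_{I,J}|\le M\sum_r\kappa^r(r/2)!\,\|P^{(r)}\|=M\int_0^\infty|P|_{\kappa\sqrt w}\,e^{-w}dw.\tag{7}$$

(b) If $N\ge N_0$, $m\notin I\cup J$, and $P$ is a polynomial, then
$$\langle P\rangle_{I\cup\{m\},J}=\langle Z_m[\epsilon]P\rangle_{I,J},\qquad \langle P\rangle_{I,J\cup\{m\}}=\langle\Gamma_mP\rangle_{I,J}.$$

(c) For every $N>n$, $E_N=\langle Z_A[\epsilon]\rangle_{\{n+1,\dots,N\},\emptyset}$.

Under (B), each of $M$, $\tau\kappa$ and $N_0$ is at most $Ce^{Cb\tau}$, with $C=C(d,c_0)$.

### 3.1 Proof under (S)

By Stirling's formula, (S) gives $\beta_r\le M_0\kappa_0^r(r/2)!$ for some $M_0,\kappa_0$ with $\delta:=1-\tau^2\kappa_0^2>0$. Define
$$\langle P\rangle_{I,J}=\Big\langle P\prod_{j\in I}Z_j[\epsilon]\prod_{j\in J}\Gamma_j\Big\rangle.$$
By (6), the sum of the absolute values of all terms is at most
$$M_0\int_0^\infty|P|_{\kappa_0\sqrt w}\,e^{-\delta w}dw.$$
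This proves (a) with $M=M_0/\delta$ and $\kappa=\kappa_0/\sqrt\delta$. Part (b), with $N_0=1$, is a rearrangement of an absolutely convergent sum. So is (c), by (4). ∎

### 3.2 Proof under (B)

Consider the space
$$\mathcal R\otimes\bigotimes_{j\in I}\mathcal K_j\otimes\bigotimes_{j\in J}\mathcal F(\mathcal K_j).$$
In this subsection $\Psi$ is the product of $\xi$, the $\Omega_j$ for $j\in I$, and the Fock vacua for $j\in J$. Put $v_j(s)=G_j(s)\Omega_j$.

- For $j\in I$, let $X_j=G_j$, $\mathcal N_j=1-|\Omega_j\rangle\langle\Omega_j|$ and $L_j=(1-\frac12\mathcal N_j)G_j\mathcal N_j$.
- For $j\in J$, let $X_j=a(v_j)+a^*(v_j)$ and $L_j=a(v_j)$, and let $\mathcal N_j$ be the number operator.

In both cases, using (C) in the first,
$$X_j=L_j+L_j^*,\qquad \|L_j\psi\|\le g\|\mathcal N_j^{1/2}\psi\|.$$
Let $\mathcal N=\mathcal N_R+\sum_j\mathcal N_j$, with spectral projections $\Pi_m$. Give $\mathcal D=\bigcap_qD(\mathcal N^q)$ the norms $\|\psi\|_{q,p}=\|(\mathcal N+p)^{q/2}\psi\|$. For parameters $\eta_j\in[0,1]$, put
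$$V(s)=\lambda\epsilon\sum_{j\in I\cup J}\eta_jX_j(s)B_j(s),\qquad \gamma=2|\lambda|gb.$$
Call each operator $B_j(s)/b$ or $X_j(s)/g$ an *insertion*.

**Lemma 6.** The family $V(s)$ generates a unique unitary propagator that preserves $\mathcal D$ and solves the Schrödinger equation there. For $p\ge1$, $0\le q\le p$, and every insertion $O$,
$$\|U(s,s')\psi\|_{q,p}\le e^{4\gamma q|s-s'|}\|\psi\|_{q,p},\qquad \|O\psi\|_{q,p}\le4\|\psi\|_{q+1,p}.$$

*Proof.* An insertion has three parts, which change $\mathcal N$ by $-1$, $0$ and $1$. Each has norm at most $\sqrt{m+1}$ on $\operatorname{Ran}\Pi_m$. Raising $m$ by one multiplies $(m+p)^{q/2}$ by at most $\sqrt e$. Since $2+\sqrt e<4$, the second bound follows.

By Cauchy–Schwarz, $\epsilon\sum_j\|\mathcal N_j^{1/2}\psi\|\le\|\mathcal N^{1/2}\psi\|$. Hence
$$\begin{aligned}|\langle\psi',V\psi\rangle|&\le|\lambda|\epsilon\sum_j\big(\|B_j\psi'\|\|L_j\psi\|+\|L_j\psi'\|\|B_j\psi\|\big)\\&\le\gamma\|(\mathcal N+1)^{1/2}\psi'\|\,\|(\mathcal N+1)^{1/2}\psi\|.\end{aligned}$$
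Thus $\|\Pi_mV\Pi_{m'}\|\le\gamma\sqrt{(m+1)(m'+1)}$. This block vanishes if $|m-m'|>2$.

Let $w_m=(m+p)^q$. We use $|\log(x/y)|\le|x-y|/\sqrt{xy}$, and $\sinh x\le1.2x$ on $[0,1]$. For $|m-m'|\le2$ they give
$$\frac{|w_m-w_{m'}|}{\sqrt{w_mw_{m'}}}=2\sinh\Big(\frac q2\Big|\log\frac{m+p}{m'+p}\Big|\Big)\le\frac{1.2\,q\,|m-m'|}{\sqrt{(m+p)(m'+p)}}.$$
Summing over $m-m'=\pm1,\pm2$ yields
$$|\langle\psi,[V,(\mathcal N+p)^q]\psi\rangle|\le8\gamma q\,\|\psi\|_{q,p}^2.$$

The same estimate holds for the bounded operators $V_k=1_{\mathcal N\le k}V1_{\mathcal N\le k}$. By Gronwall's inequality, their propagators satisfy the first bound of the lemma, uniformly in $k$. Also $\|(V-V_k)\psi\|\le Ck^{-1}\|(\mathcal N+1)^2\psi\|$. By Duhamel's formula these propagators converge strongly on $\mathcal D$, uniformly in the times. By interpolation they converge in every norm of $\mathcal D$. The limit has the stated properties. Uniqueness follows from the symmetry of $V$. ∎

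**Correlation functions.** Given insertions $O_i(u_i)$, $1\le i\le r$, define
$$\mathcal G(O_1,\dots,O_r)=\langle\psi_-,A_R\psi_+\rangle,$$
where each of $\psi_\pm$ has the form
$$U(t,s_l)\,O(s_l)\,U(s_l,s_{l-1})\cdots O(s_1)\,U(s_1,0)\Psi,\qquad s_1\le\dots\le s_l.$$
The vector $\psi_+$ contains the insertions with $u_i<t$, at times $u_i$. The vector $\psi_-$ contains the others, at times $2t-u_i$.

Apply Lemma 6 with $p=r+d+1$. In each vector the time intervals add up to $t$, and $\gamma t=b\tau$. By Hölder's inequality, $\|\Psi\|_{q,p}\le(c_0\sqrt p)^q$ for $q\le p$. Therefore
$$|\mathcal G(O_1,\dots,O_r)|\le c_04^r\big(c_0e^{4b\tau}\sqrt p\big)^{r+d}\le M\zeta^r(r/2)!,\tag{$*$}$$
where
$$\zeta=4e^2c_0e^{4b\tau},\qquad M=c_0e^{2d+2}(d/2)!\,(c_0e^{4b\tau})^d.$$
The last step uses $p^x\le e^px!$ for $x=r/2$ and $x=d/2$.

Define $\langle P\rangle_{I,J}$ by (3), with the reservoir moment replaced by $\mathcal G(B(\mathsf x_1),\dots,B(\mathsf x_r))$ and all $\eta_j=1$. Then $(*)$ proves (a), with $\kappa=b\zeta$.

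**Proof of (b).** Let $P$ be homogeneous of degree $r$. Add $m$ to $I$ or to $J$ with coupling $\eta_m=\eta$, and let $F(\eta)$ be the value of the resulting functional on $P$. By Duhamel's formula in $\mathcal D$, each $\eta$-derivative inserts
$$\epsilon\int_0^{2t}\ell(u)X_m(u)B_m(u)\,du$$
into $\mathcal G$. By $(*)$, uniformly in $\eta\in[0,1]$,
$$\frac{|F^{(k)}(\eta)|}{k!}\le M\kappa^r\|P\|\,(\epsilon b\tau\zeta^2)^k\,\frac{(k+r/2)!}{k!}.$$
For $N\ge N_0:=(2b\tau\zeta^2)^2$ the right side is summable in $k$. Taylor's theorem then gives $F(1)=\sum_kF^{(k)}(0)/k!$.

At $\eta=0$ the $m$-th tensor factor decouples, so the ordered moments of $X_m$ factor out. If $m$ is a particle, these moments produce $Z_m[\epsilon]$. If $m$ is a field, its two-point function is $\langle v_m(u),v_m(u')\rangle=\mu_m(G_m(u)G_m(u'))$. Wick's theorem then produces $\exp(\epsilon^2Z_m^{(2)})=\Gamma_m$. This proves (b).

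**Proof of (c).** If $J=\emptyset$, all $X_j$ are bounded. Expand the propagators in $\psi_\pm$ in Dyson series. By the insertion bound, the terms of total order $k$ are $O(C_N^k/\sqrt{k!})$ in each norm of $\mathcal D$. So the series converge for all $N$ and $t$, and by uniqueness they represent $\psi_\pm$. This proves both (4) and
$$\langle P\rangle_{I,\emptyset}=\Big\langle P\prod_{j\in I}Z_j[\epsilon]\Big\rangle$$
for polynomials $P$. The sum in (4) converges absolutely, by (7) for $I=J=\emptyset$, because the product of the majorants is at most $e^{\sqrt N\tau\rho}$. Rearranging it gives (c). ∎

**Corollary 7.** Under (B) and the odd moment condition of [MR], the expansion (1) holds for all $\lambda$ and $t$. It converges absolutely and uniformly in $N$.

*Proof.* By (c), $E_N=\sum_pN^{-p/2}x_{p,N}$ with $x_{p,N}=\langle Z_A^{(p)}\rangle_{\{n+1,\dots,N\},\emptyset}$. The $p$-th term collects the Dyson terms with exactly $p$ interactions on the first $n$ particles. This is the grouping that defines (1) in [MR]. By (7), $|x_{p,N}|\le M(n\tau\kappa)^p(p/2)!/p!$, which is summable. ∎

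### 3.3 The coefficients

Define polynomials $Q_k$ and numbers $a_k$ by
$$\sum_{k\ge0}z^kQ_k=Z_A[z]\,\exp\Big(\sum_{r\ge3}z^{r-2}\bar C^{(r)}-\sum_{j\le n}C_j[z]\Big),\qquad a_k=\langle Q_k\rangle_{\emptyset,\{1,\dots,N\}}.\tag{8}$$
For example, $Q_0=Z_A^{(0)}$ and $Q_1=Z_A^{(1)}+Z_A^{(0)}\bar C^{(3)}$. The degree of $Q_k$ is at most $3k$. So $a_k$ is a finite sum of integrals of correlation functions of the model in which every particle is replaced by a Gaussian field.

We check the dependence on $N$ claimed in Section 1.4. Merge the labels of particles with identical data. Then $\bar C$ depends only on the fraction of particles of each type. Under (S) this suffices, since $a_k=\langle e^{\bar C^{(2)}}Q_k\rangle$.

Under (B), consider a type with $N'$ members. The sum $\epsilon\sum X_j(s)$ over these members equals $\sqrt{N'/N}$ times a single collective copy of the field. The orthogonal modes decouple. Hence the correlation functions also depend only on the fractions.

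## 4. Proof of Theorem 1

**Step 1: telescoping.** Let $D_j=Z_j[\epsilon]$ for $j>n$ and $D_j=1$ for $j\le n$. Define
$$Y_j(z)=\sum_iz^iY_{j,i}=\exp\Big(\frac1N\sum_{r\ge3}z^{r-2}C_j^{(r)}-1_{j\le n}C_j[z]\Big).$$
Then $D_j=\Gamma_jY_j(\epsilon)$, degree by degree. For $0\le m\le N$, put
$$\sum_kz^kW_{m,k}=Z_A[z]\prod_{j\le m}Y_j(z),\qquad S_m=\sum_{k<K}\epsilon^kW_{m,k}.$$
Each $S_m$ is a polynomial, and $W_{N,k}=Q_k$. Let
$$I_m=\{j:\max(m,n)<j\le N\},\qquad J_m=\{1,\dots,m\},$$
$$R_0=Z_A[\epsilon]-S_0,\qquad R_m=D_mS_{m-1}-\Gamma_mS_m\quad(m\ge1).$$
For $N\ge N_0$, Proposition 5(b) gives
$$\langle S_{m-1}\rangle_{I_{m-1},J_{m-1}}-\langle S_m\rangle_{I_m,J_m}=\langle R_m\rangle_{I_m,J_{m-1}}.$$
Summing over $m$ and using Proposition 5(c),
$$E_N-\sum_{k<K}a_k\epsilon^k=\langle R_0\rangle_{I_0,\emptyset}+\sum_{m=1}^N\langle R_m\rangle_{I_m,J_{m-1}}.\tag{9}$$
For $m\ge1$ we can write
$$R_m=\sum_{k<K}\epsilon^kW_{m-1,k}\,\Delta_{m,K-k},\qquad \Delta_{m,l}=D_m-\Gamma_m\sum_{i<l}\epsilon^iY_{m,i}.\tag{10}$$

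**Step 2: majorants.** Fix $\rho$ and write $|\cdot|=|\cdot|_\rho$. Take any $x\ge\tau\rho$ with $x^2\ge\max(K,n)$, and set
$$y=\epsilon x,\qquad \chi=4\epsilon x^3/K\ge y,\qquad \delta_j=y^2+2\cdot1_{j\le n}.$$
Note that $\sum_j\delta_j\le3x^2$. For $0<\theta\le1$, (5) gives
$$\sum_i(\theta/x)^i|Y_{j,i}|\le e^{\theta\delta_j},\qquad \sum_k(\theta/x)^k|W_{m,k}|\le e^{4\theta x^2}.$$
Take $\theta=1$ in the first bound, noting $Y_{j,0}=1$. Take $\theta=K/(4x^2)$ in the second. This gives
$$\epsilon^i|Y_{j,i}|\le\delta_je^{\delta_j}y^i\quad(i\ge1),\qquad \epsilon^k|W_{m,k}|\le e^K\chi^k.\tag{11}$$

Let $l\ge1$. If $y\le1/2$, use $\Delta_{m,l}=\Gamma_m\sum_{i\ge l}\epsilon^iY_{m,i}$ with (6) and (11) to get
$$|\Delta_{m,l}|\le2\delta_m\,y^l\,e^{\delta_m+y^2/2}.$$
If $y>1/2$, use the definition in (10). We have $|D_m|\le e^{\delta_m}$, $\epsilon^i|Y_{m,i}|\le e^{\delta_m}y^i$ and $\sum_{i<l}y^i\le2(2y)^l$. Hence
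$$|\Delta_{m,l}|\le3(2y)^le^{\delta_m+y^2/2},$$
and in this case $1\le4\delta_m$. So in both cases
$$|\Delta_{m,l}|\le12e^2\,\delta_m\,(2y)^l\,e^{3y^2/2}.$$
Inserting this and (11) in (10),
$$\sum_{m=1}^N|R_m|\le72e^2x^2e^{3y^2/2}(2e\chi)^K.\tag{12}$$
Also, by the bound on $Z_A^{(r)}$,
$$|R_0|\le\frac{(ny)^K}{K!}e^{ny}\le(e\chi)^Ke^{ny}.\tag{13}$$

**Step 3: integration.** Put $L=\sqrt n+\tau\kappa$ and suppose $\epsilon L^3\le1/2$. For $\rho=\kappa\sqrt w$, choose $x=L\sqrt{w+K}$. Then both $3y^2/2$ and $ny$ are at most $(w+K)/2$. By (7), (12) and (13), the modulus of (9) is at most
$$CML^2\Big(\frac{8e\,\epsilon L^3}{K}\Big)^K\int_0^\infty(w+K)^{3K/2+1}e^{(w+K)/2-w}\,dw,$$
with $C$ an absolute constant. The integral is at most $e^K2^{3K/2+2}(3K/2+1)!$. Hence, for an absolute constant $C_1\ge2$,
$$\Big|E_N-\sum_{k<K}a_k\epsilon^k\Big|\le ML^2\big(C_1\epsilon L^3\sqrt K\big)^K.$$

By (11), $|Q_K|\le(4ex^3/K)^K$. The same integration gives $|a_K|\le M(C_1L^3\sqrt K)^K$, after enlarging $C_1$ if necessary. This proves (2) with
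$$\Lambda=\max\big(C_1L^5,\sqrt{N_0}\big).$$
The bounds on $M$ and $\Lambda$ under (B) follow from the last sentence of Proposition 5. ∎

## 5. Proof of Theorem 2

Here (S) holds for every $t$, $|\langle P\rangle|\le\|A_R\||P|_b$, and $z_*=\pi/(2b\tau)$. We give each particle a complex multiplicity. For $\nu\in\mathbb C^N$, consider the power series in $z$
$$\Phi(z,\nu)=\Big\langle Z_A[z]\prod_{j=1}^NZ_j[z]^{\nu_j}\Big\rangle,\qquad Z_j^{\nu_j}:=e^{\nu_jC_j}.$$

**Lemma 8.** The series $\Phi$ converges to a holomorphic function on $\{|z|<z_*\}\times\mathbb C^N$. For $|z|\le\theta z_*$ with $0<\theta<1$,
$$|\Phi(z,\nu)|\le\|A_R\|\exp\Big(C\Big(n+\sum_j|\nu_j|\Big)\Big),\tag{14}$$
where $C$ depends only on $\theta$ and on an upper bound for $\max_j|\nu_j|$.

*Proof.* **Step 1: a representation of $Z^\nu$.** Fix a particle and drop its index. By (C), $v=G\Omega$ lies in $\Omega^\perp$. Let $G^\perp$ be the compression of $G$ to $\Omega^\perp$. On the symmetric Fock space $\mathcal F(\Omega^\perp)$, define
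$$(\mathsf Df)_m=(\nu-m)\,v^*f_{m+1}+m\,\mathrm{Sym}\big(v\otimes f_{m-1}+G^\perp f_m\big).$$
Here $G^\perp$ acts on the first tensor factor, and $v^*$ contracts that factor with $v$.

Solve $\psi'=\ell\phi\,G\psi$, $\psi(0)=\Omega$, as a formal series in $\phi$. Write $\psi=c\,(\Omega+w)$ with $c$ scalar and $w\perp\Omega$. Then $c(2t)=Z$, and
$$c'=\ell\phi\,\langle v,w\rangle c,\qquad w'=\ell\phi\,\big(v+G^\perp w-\langle v,w\rangle w\big).$$
It follows that $f_m=c^\nu w^{\otimes m}$ solves $f'=\ell\phi\,\mathsf Df$, starting from the vacuum. Since $f_0(2t)=Z^\nu$, the vacuum expectation of $\mathcal T\exp\int\ell\phi\,\mathsf D$ equals $Z^\nu$.

Now compress each $\mathsf D_j$ to the sectors $m\le k$. On
$$\mathcal R\otimes\bigotimes_{j\le n}\mathcal K_j\otimes\bigotimes_{j=1}^N\mathcal F_{\le k}(\Omega_j^\perp),$$
consider the evolution over $[0,2t]$ with the bounded generator
$$z\ell(u)\Big(\sum_{j\le n}G_j(u)B_j(u)+\sum_{j=1}^N\mathsf D_j(u)B_j(u)\Big),$$
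with $A_S\otimes A_R$ applied at $u=t$. Let $\Phi_k(z,\nu)$ be its expectation in the product of $\xi$, $\Omega_1,\dots,\Omega_n$ and the vacua.

The function $\Phi_k$ is entire. By the factorization used in (4), its Taylor coefficients in $z$ agree with those of $\Phi$ through order $k$. By Cauchy's estimates, it therefore suffices to prove (14) for $\Phi_k$, uniformly in $k$.

**Step 2: a form bound.** Again fix one particle. Let $f\in\mathcal F_{\le k}(\Omega^\perp)\otimes\mathcal R$, let $\rho>0$, and put $e_m=\rho^{-m}f_m$. Shifting the index in the first term of $\mathsf D$ and using $\langle\Omega,G\Omega\rangle=0$, we obtain
$$\begin{aligned}\sum_m\rho^{-2m}\langle f_m,B(\mathsf Df)_m\rangle={}&(\nu+1)\rho\sum_{m\ge1}\langle v\otimes e_{m-1},Be_m\rangle\\&+\sum_{m\ge1}m\,\big\langle e_m-\rho\,\Omega\otimes e_{m-1},\;BG\,(e_m+\rho^{-1}\Omega\otimes e_{m-1})\big\rangle.\end{aligned}\tag{15}$$
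Here $G$ acts on the first factor. The vectors $e_m$ and $\Omega\otimes e_{m-1}$ are orthogonal, and $\sqrt{(1+\rho^2)(1+\rho^{-2})}=\rho+\rho^{-1}$. By Cauchy–Schwarz, the modulus of (15) is at most
$$gb\sum_m\Big[(\rho+\rho^{-1})(m+1)+\rho|\nu+1|\Big]\|e_m\|^2.\tag{16}$$

**Step 3: a time-dependent norm.** Put
$$\sigma=\frac{\theta\pi}{4t}\ge|z\lambda|gb,\qquad \vartheta=\frac{(1-\theta)\pi}4,\qquad \rho(u)=\tan(\vartheta+\sigma u).$$
On $[0,2t]$ we have $\rho'/\rho=\sigma(\rho+\rho^{-1})$ and $\rho^{\pm1}\le\rho_*:=\cot\vartheta$.

Let $f'=z\ell\,\mathsf DBf$ and $\Sigma=\sum_m\rho^{-2m}\|f_m\|^2$. The derivative of the weights cancels the terms proportional to $m$ in (16). Hence
$$\Sigma'\le2\sigma\rho_*(|\nu|+3)\,\Sigma.$$
Since $(\mathsf Df)_0=\nu v^*f_1$, we also have, for any $\delta>0$,
$$(\|f_0\|^2)'\le2\sigma\rho_*|\nu|\,\|f_0\|\,\Sigma^{1/2}\le\sigma\rho_*\big(|\nu|^2\delta^{-1}\|f_0\|^2+\delta\Sigma\big).$$
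Choose $\delta(u)=(|\nu|+1/N)\,e^{-\sigma\rho_*(2|\nu|+7)u}$. Define a positive operator $\mathsf W(u)$ on the Fock factor by
$$\langle f,\mathsf Wf\rangle=\|f_0\|^2+\delta\Sigma.$$
The two inequalities give $\langle f,\mathsf Wf\rangle'\le\sigma\rho_*|\nu|^2\delta^{-1}\|f_0\|^2$. The value $f(u)$ is arbitrary. Restoring the index, we obtain the operator inequality
$$\mathsf W_j'+2\,\mathrm{Re}\big(z\ell\,\mathsf W_j\mathsf D_jB_j\big)\le\sigma\rho_*e^{\pi\rho_*(|\nu_j|+4)}\,|\nu_j|\,\mathsf W_j.$$

Tensor this with the positive operators $\mathsf W_i$, $i\ne j$, and sum over $j$. This controls the evolution in the norm defined by $\bigotimes_j\mathsf W_j$. The remaining part of the generator has norm at most $n\sigma$ and commutes with the weights. The observable also commutes with them.

The initial squared norm is $\prod_j(1+|\nu_j|+1/N)\le e^{1+\sum_j|\nu_j|}$. The final weight dominates the projection onto the vacua. Since $2t\sigma\le\pi/2$, Gronwall's inequality gives (14) for $\Phi_k$. ∎

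To finish the proof of Theorem 2, set
$$\nu_j(z)=\frac1{Nz^2}-1_{j\le n},\qquad F(z)=\Phi(z,\nu(z)).$$
By Lemma 8, $F$ is holomorphic for $0<|z|<z_*$.

For $|z|<1/(b\tau)$, (5) shows that the series $C_j[z]$ and the series in (8) converge in the Banach algebra with norm $|\cdot|_b$. Moreover,
$$\sum_j\nu_j(z)C_j[z]=\bar C^{(2)}+\sum_{r\ge3}z^{r-2}\bar C^{(r)}-\sum_{j\le n}C_j[z].$$
Thus $F(z)=\sum_ka_kz^k$ for small $z\ne0$. The singularity at $0$ is removable, so this equality holds throughout $|z|<z_*$.

On $|z|=\theta z_*$ we have $\sum_j|\nu_j(z)|\le n+(\theta z_*)^{-2}$. So (14) and Cauchy's estimates give the bound on $a_k$. Finally, $\nu_j(\epsilon)=1_{j>n}$. If $\epsilon<z_*$, then $F(\epsilon)=E_N$ by (4). ∎

## 6. Proof of Theorem 3

A continuous $\alpha$ determines unitaries $U_j$. If $\tilde\alpha$ determines $\tilde U_j$, Duhamel's formula gives
$$\|U_j(s)-\tilde U_j(s)\|\le C\int_0^s\|\alpha-\tilde\alpha\|.$$
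The equation for $\alpha$ is therefore a globally Lipschitz Volterra equation. Picard iteration gives a unique solution on $[0,t]$. It depends only on the empirical distribution of the data.

Split the generator as
$$V=-\sqrt N\varphi(\alpha')+\lambda\epsilon\sum_j(G_j-\bar g_j)\varphi(f_j).$$
Up to a phase, the first term generates $e^{i\sqrt N\varphi(\alpha(s))}$. This Weyl operator preserves $\mathcal D$, and
$$e^{-i\sqrt N\varphi(\alpha)}\varphi(f)\,e^{i\sqrt N\varphi(\alpha)}=\varphi(f)+\sqrt N\,\mathrm{Im}\langle\alpha,f\rangle.$$
In the corresponding interaction picture the generator is
$$\lambda\sum_j\mathrm{Im}\langle\alpha,f_j\rangle(G_j-\bar g_j)+\lambda\epsilon\sum_j(G_j-\bar g_j)\varphi(f_j).$$
Up to a phase, the first sum generates $\bigotimes_jU_j(s)$. Hence, up to a phase,
$$U(t,0)=\mathcal W\,\Big(\bigotimes_jU_j(t)\Big)\,\tilde U(t,0),$$
where $\tilde U$ is the propagator with couplings $\tilde G_j=U_j^*G_jU_j-\bar g_j$. These satisfy (C) and $\|\tilde G_j\|\le2g$. Theorem 1 applied to $\tilde U$ gives the result. ∎

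## 7. Proof of Theorem 4

Take $A_S=1$ throughout. In parts 1 and 2, take $h_j=0$, $G_j=\sigma_z$, and the tracial state on each spin. Then $\mathsf S_N=\epsilon\sum_jG_j$ is conserved, and it is distributed as a normalized sum of independent random signs. By Theorem 1, the $a_k$ are the coefficients of the asymptotic expansion of $E_N$.

**Part 1.** Let the reservoir be one oscillator in its vacuum, with $H_R=\omega a^*a$ and $B=(a+a^*)/\sqrt2$. Let $A_R$ be the vacuum projection. Put $\sigma=|\lambda\int_0^te^{i\omega s}ds|$, which is positive for small $t>0$. On each eigenspace of $\mathsf S_N$ the propagator is a Weyl operator times a phase. Therefore
$$E_N=\mathbb E\,e^{-\sigma^2\mathsf S_N^2/2}=\sqrt{\frac N{2\pi\sigma^2}}\int_{\mathbb R}\cos^N(y)\,e^{-Ny^2/(2\sigma^2)}dy.$$
The region $|y|\ge\pi/2$ contributes an exponentially small amount. On the rest, substitute
$$w^2=\frac{y^2}{2\sigma^2}-\log\cos y,\qquad \operatorname{sgn}w=\operatorname{sgn}y.$$
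This defines an odd real-analytic diffeomorphism $y:\mathbb R\to(-\pi/2,\pi/2)$. Write $y'(w)=\sum_kc_kw^{2k}$ near $0$. Watson's lemma gives
$$a_{2k}=(2\pi\sigma^2)^{-1/2}\,c_k\,(k-\tfrac12)!.$$

Suppose $|c_k|^{1/k}\to0$. Then $y$ extends to a nonconstant entire function, and
$$\cos y(w)=\exp\big(y(w)^2/(2\sigma^2)-w^2\big)\ne0\qquad(w\in\mathbb C).$$
So $y$ omits both values $\pm\pi/2$, contradicting Picard's theorem. Hence $\limsup|c_k|^{1/k}>0$, and Stirling's formula gives the claim. A remainder bound of order $K$ implies the same bound on $a_K$, by letting $N\to\infty$. So the order $\sqrt K$ in (2) is optimal.

**Part 2.** Let $\mathcal R=\mathbb C^2$, $H_R=0$, $B=\sigma_z$, $A_R=\sigma_x$ and $\sigma_x\xi=\xi$. Then $z_*=\pi/(2\tau)$ and $E_N=\cos^N(\tau/\sqrt N)$. Hence
$$F(z)=\sum_ka_kz^k=\exp\big(z^{-2}\log\cos\tau z\big),$$
$$\frac{F'}{F}=-\frac{2\log\cos\tau z}{z^3}-\frac{\tau\tan\tau z}{z^2}.$$
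If $F$ were holomorphic near $z_*$, then $\log\cos\tau z$ would be meromorphic there. It has a logarithmic singularity, so the radius is exactly $z_*$.

**Part 3.** Take $h_j=\sigma_z/2$, $G_j=\sigma_x$, $H_R=a^*a$, $B=a+a^*$ and $\lambda=1$. Start with all spins down and the oscillator in its vacuum, and observe $B^2$. Condition (B) holds with constants independent of $t$. Integrating the Heisenberg equation $a'=-ia-i\epsilon\sum_jG_j$ gives
$$E_N\le(1+2t\sqrt N)^2.$$

The Gaussian model has Hamiltonian $a^*a+c^*c+(a+a^*)(c+c^*)$, where $c$ is a second oscillator in its vacuum. The modes $q_\pm=(a+a^*\pm(c+c^*))/\sqrt2$ are independent and centred, and $q_-''=q_-$. Hence
$$a_0\ge\tfrac12\langle q_-(t)^2\rangle=\tfrac12\cosh2t.$$
At $t=\log N$ we have $a_0\ge N^2/4$, while $E_N=O(N\log^2N)$. ∎
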